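# The Secrecy Capacity of the Gaussian Wire-tap Channel with a Helper: Structured Codes Are Optimal

Claude

*Autonomous unpublished manuscript*

***Abstract*—We study the real Gaussian wire-tap channel with one independent helper, when the gains are positive and the product of the cross gains exceeds the product of the direct gains. On a nonempty open set of gains and finite powers we find the secrecy capacity exactly: it is a compute-and-forward rate at the intended receiver minus half the sum capacity of the channel to the eavesdropper. For almost all gains in the whole regime, we find the secrecy capacity up to a term that vanishes at high SNR. Both results are achieved with linear codes, and the converses hold for arbitrary codes.**

## I. Introduction

A terminal that knows nothing about a confidential message can still protect it by interfering with the eavesdropper [1], [2]. Its signal also reaches the intended receiver, and the secrecy capacity of the wire-tap channel with a helper measures the best compromise between the two effects.

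The rate of the Gaussian scheme in [2] stays bounded as the powers grow. He and Yener [3], [4] showed that structured codes make it unbounded. Xie and Ulukus [5] proved that the secure degree of freedom is $1/2$ for almost all gains, that is, $C_s=\frac14\log P+o(\log P)$. Fritschek and Wunder [6] obtained constant-gap results for certain ranges of link strengths, and Chen and Geng [7] found the generalized degrees of freedom of the symmetric channel. These results are approximations. To our knowledge, neither the constant term of $C_s$ nor its exact value was known for a channel of this kind on which structured jamming is needed.

In this work we obtain both. The main step is the converse. We measure the divergence from Gaussianity of every noisy linear observation of the two codewords, and view it as a function of a $2\times2$ error covariance matrix. This function is supermodular. Together with the secrecy constraint, this lets us cancel all non-Gaussian terms without losing a constant.

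Several ingredients come from earlier work. Adding two bounds so that the helper's entropy cancels is the strategy of [5]. Our proof of supermodularity is a discrete form of Föllmer's decomposition of relative entropy along a Brownian bridge, see [8]. Aligning the jamming at the receiver while it fills the eavesdropper's signal space is the blind jamming of [9]. Decoding a sum with a common linear code is due to [10], [11], with unequal scaling as in [12]. We analyze it by random binning [13] and a case distinction by rank, as in [14]. To remove the Diophantine loss of real interference alignment we add two devices: code symbols that are never transmitted, and approximation of the gain by a quadratic irrational with a large conjugate.

## II. System Model

We use the scaled model of [3] with positive gains:

$$
Y_1=X_1+rX_2+\sqrt b\,Z_1,\qquad Y_2=X_1+X_2+Z_2,\qquad r=\sqrt{ab}. \tag{1}
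$$

The noises are standard Gaussian. The source encodes a uniform message $W$ into $X_1^n$, possibly stochastically. The helper sends a random $X_2^n$ independent of $(W,X_1^n)$. The constraints are $E\|X_i^n\|^2\le nP_i$. The secrecy capacity $C_s$ is the supremum of the rates at which $W$ can be decoded reliably from $Y_1^n$ with $I(W;Y_2^n)=o(n)$.

Logarithms are to base 2. Put

$$
s_1=\frac{P_1}{b},\qquad s_2=aP_2,\qquad P=P_1+P_2,\qquad P_h=\frac{P_1P_2}{P}.
$$

Thus $s_1,s_2$ are the two SNRs at the intended receiver. When $P\to\infty$, the numbers $a$, $b$ and $P_1/P_2$ are fixed.

### A. Relationship with Other Channels

The MAC wire-tap channel, the interference channel with confidential messages and the interference channel with an external eavesdropper all contain (1) as a special case [3]. Conversely, in any code for these channels the second user is a valid helper for the first. Hence $C_s$ is the largest individual rate of the first user in each of the three secrecy capacity regions.

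### B. Notation

Fix a scaling $t>0$ and let $\mathbf P=\mathrm{diag}(P_1,t^2P_2)$. For independent Gaussian inputs at full power, let $\Sigma_B$ and $\Sigma_E$ be the conditional covariance matrices of $(X_1,tX_2)$ given $Y_1$ and given $Y_2$, respectively. With $w=(P_1,tP_2)^T$,

$$
\Sigma_E=\mathbf P-\frac{ww^T}{1+P},\qquad \det\Sigma_E=\frac{t^2P_1P_2}{1+P}.
$$

Define $v=(1,1)\Sigma_B(1,1)^T$ and

$$
q(j,k)=(j,k)\Sigma_E(j,k)^T=\frac{P_1P_2(j-kt)^2+j^2P_1+k^2t^2P_2}{1+P}. \tag{2}
$$

Write $\|(j,k)\|=\max(|j|,|k|)$, and let $\preceq$ be the semidefinite order. Let

$$
E_1=\mathrm{diag}(1,0),\quad E_2=\mathrm{diag}(0,1),\quad \mathbf I=E_1+E_2,\quad K_\pm=\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix}.
$$

For $t>1$ we also use

$$
c_0=\frac{tP_1P_2}{P_1+tP_2},\qquad G=\frac1t\Big(\mathbf P-\frac{ww^T}{P}\Big)\succeq0,\qquad \mathrm{diag}(\bar x,\bar y)=\Big(1-\frac1t\Big)\mathbf P. \tag{3}
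$$

### C. Main Results

For the first theorem take $t=r\sqrt{(1+1/s_2)/(1+1/s_1)}$. This makes the diagonal entries of $\Sigma_B$ equal, so $\Sigma_B=c_BK_-+\frac v4K_+$ for some $c_B>0$. Direct computation gives

$$
v=\frac{2t\sqrt{P_1P_2}}{\sqrt{(1+s_1)(1+s_2)}+\sqrt{s_1s_2}}.
$$

Define $R^*=\frac14\log(\det\Sigma_E/v^2)$, that is,

$$
R^*=\frac12\log\frac{\sqrt{(1+s_1)(1+s_2)}+\sqrt{s_1s_2}}{2}-\frac14\log(1+P_1+P_2). \tag{4}
$$

*Theorem 1:* (i) We have $C_s\le R^*$ whenever

$$
\begin{gathered}
(t-1)P_2\ge1,\qquad 4v\le\min(\bar x,\bar y),\qquad c_0+\tfrac92v\le c_B,\\
(c_0+4v)K_-+4v\mathbf I\preceq\mathbf P,\qquad G+4v\mathbf I\preceq\Sigma_E .
\end{gathered}\tag{5}
$$

If $ab>1$ and $b+1/a<1/4$, then (5) holds for all large $P$.

(ii) We have $C_s\ge R^*$ whenever

$$
q(j,k)\ge\sqrt{\det\Sigma_E}\quad\text{for all }(j,k)\in\mathbf Z^2\setminus\{0\}. \tag{6}
$$

Hence $C_s=R^*$ under (5) and (6).

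*Remark 1:* Let $a=18$, $b=1/8$, $P_1=90$, $P_2=40$. Then $s_1=s_2=720$, $t=r=3/2$, $\mathbf P=90\mathbf I$, $v<1/8$, $c_0=36$, $c_B=45$ and $\bar x=\bar y=30$. The eigenvalues of $\Sigma_E-G$ are $30$ and $90/131$, so (5) holds strictly. Condition (6) reads $10(2j-3k)^2+j^2+k^2\ge\sqrt{131}$, and the left side is at least $12$. Therefore

$$
C_s=\tfrac12\log720.5-\tfrac14\log131\approx2.988\text{ bits},
$$

and $C_s=R^*$ on a neighborhood of this point. At these gains the Gaussian scheme of [2] gives at most $\frac12\log18\approx2.085$ bits, even with unlimited power.

We say that $r$ has *exponent 2* if for every $\eta>0$ there is $c_\eta>0$ with $|j-kr|\ge c_\eta\|(j,k)\|^{-1-\eta}$ for all nonzero integer pairs. Almost all reals have exponent 2, and by Roth's theorem so do all algebraic irrationals.

*Theorem 2:* For almost every $r>1$ and all $a,b>0$ with $ab=r^2$,

$$
C_s=\frac14\log\frac{aP_h}{\min(b,1)}+o(1)\qquad(P\to\infty). \tag{7}
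$$

If $b\le1$, this holds for every $r>1$ of exponent 2. The upper bound holds for every $r>1$, with $O(1/P)$ in place of $o(1)$.

*Remark 2:* The exact formula also applies at arbitrarily high SNR. By (2), $q(j,k)/\sqrt{\det\Sigma_E}=|j-k\zeta|^2/\mathrm{Im}\,\zeta$, where $\mathrm{Re}\,\zeta=r+O(1/P)$ and $\sqrt P\,\mathrm{Im}\,\zeta$ tends to a positive constant. So (6) says that the representative of $\zeta$ in the standard fundamental domain of $SL_2(\mathbf Z)$ has imaginary part at most 1. This region has the fraction $1-3/\pi$ of the hyperbolic area. For almost every $r$, the vertical geodesic ending at $r$ equidistributes, by ergodicity of the geodesic flow [15]. For such $r$, condition (6) holds on a set of powers of logarithmic density $1-3/\pi$.

## III. The Achievable Scheme

### A. Results on Structured Codes

*Lemma 1:* Let $V$ and $\Theta$ take finitely many values. Suppose that $X_2^n$ is independent of $(V,X_1^n)$ given $\Theta$, and that $E\|X_i^n\|^2<nP_i$. Then

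$$
nC_s\ge H(V|Y_2^n,\Theta)-H(V|Y_1^n,\Theta).
$$

*Proof:* Fix a value of $\Theta$ and let the helper send independent blocks from its conditional law. This gives a memoryless wire-tap channel with input $V$, on which the difference of the two mutual informations is achievable [16]. Now time-share deterministically over the values of $\Theta$. ■

Our rates are continuous in the powers, so we ignore the strictness of the power constraint below.

*Lemma 2:* Let $(x_i,u_i,S_i)$, $1\le i\le N$, be independent triples, each having one of two fixed laws, where $x_i,u_i$ are bounded integers. Put

$$
h_2=H(x^N,u^N|S^N),\qquad h_1=\min_{(j,k)\ne0}H(jx^N+ku^N|S^N).
$$

Fix a sufficiently large prime $p$. Let $\Gamma$ be an independent uniform $m\times N$ matrix over $\mathbf F_p$, with $L=m\log p=O(N)$. Then

$$
H(\Gamma x^N,\Gamma u^N|S^N,\Gamma)\ge\min\{2L,\;L+h_1,\;h_2\}-o(N).
$$

*Proof:* Only finitely many coprime pairs $(j,k)$ annihilate a nonzero difference of two values of $(x_i,u_i)$. Call $(x^N,u^N,S^N)$ typical if, given $S^N$,

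- the pair $(x^N,u^N)$ has probability at most $2^{-h_2+\eta N}$, and
- for each of these $(j,k)$, the value $jx^N+ku^N$ has probability at most $2^{-h_1+\eta N}$.

For fixed $\eta>0$, typicality has probability tending to one.

Fix a typical triple and draw a second pair from the conditional law given $S^N$. For large $p$, the $N\times2$ difference of the two pairs has the same rank $\rho$ over $\mathbf F_p$ as over $\mathbf Q$. The two pairs have the same image under $\Gamma$ with probability $2^{-\rho L}$. Rank 0 means that they are equal, and rank 1 means that they agree on one of the above linear forms. The collision probability, averaged over $\Gamma$, is therefore at most

$$
2^{-h_2+\eta N}+O(1)\,2^{-L-h_1+\eta N}+2^{-2L}.
$$

The entropy in question is the expected negative logarithm of the collision probability. Discard the atypical triples, apply Jensen's inequality to the average over $\Gamma$, and let $\eta\to0$. ■

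We also use two standard estimates for a fixed lattice in $\mathbf R^d$ of covolume $\nu$.

**(E1)** Quantizing a continuous vector $U$ to the lattice gives conditional entropy at least $h(U|S)-\log\nu$.

**(E2)** Suppose that a random point lies in a coset of the lattice determined by $S$, and that its $i$th coordinate can be estimated from $S$ with root mean square error $\sigma_i$. Then its entropy given $S$ is at most $\sum_i\frac12\log\big(2\pi e(\sigma_i+O(1))^2\big)-\log\nu$. This follows by adding an independent point uniform on a cell and using the Gaussian maximum entropy bound.

The quantized Gaussians below are truncated to finite sets. For a fixed quantization step, the entropy and second moment of the truncation error tend to zero as these sets grow. Truncation therefore changes our estimates by an arbitrarily small amount, uniformly in $(j,k)$.

### B. Alignment at the Intended Receiver

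*Theorem 3:* For every $t>0$ and $\varepsilon\ge0$,

$$
C_s\ge\frac12\log\frac\mu v-\varepsilon,\qquad
\mu=\min\Big\{\sqrt{\det\Sigma_E},\ \min_{(j,k)\ne0}q(j,k)\|(j,k)\|^{2\varepsilon}\Big\}.
$$

*Proof:* Let the inputs be i.i.d. Gaussian at full power. Put $x=\lfloor X_1/\Delta\rfloor$, $u=\lfloor tX_2/\Delta\rfloor$ and $\kappa=\frac12\log(2\pi e/\Delta^2)$. By (E1) and (E2), as $\Delta\to0$,

$$
H(x,u|Y_2)\ge2\kappa+\tfrac12\log\det\Sigma_E,\qquad H(x+u|Y_1)\le\kappa+\tfrac12\log v+o(1). \tag{8}
$$

Let $(j,k)$ be coprime and $d=(k,-j)^T$. Given $jx+ku$, the pair $(x,u)$ is known up to an integer multiple of $d$. The functional $\ell(\xi)=d^T\Sigma_E^{-1}\xi/(d^T\Sigma_E^{-1}d)$ identifies this integer, since $\ell(d)=1$. Its norm is bounded uniformly in $(j,k)$, and $\ell(X_1,tX_2)$ has conditional variance $\det\Sigma_E/q(j,k)$ given $Y_2$. So (E2) gives, uniformly in $(j,k)$,

$$
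H(x,u|jx+ku,Y_2)\le\kappa+\log\Big(\sqrt{\det\Sigma_E/q(j,k)}+O(\Delta)\Big). \tag{9}
$$

Append to the $n$ pairs $(x,u)$ another $\lfloor\varepsilon n\rfloor$ independent pairs $(\tilde x,\tilde u)$, uniform on $\{1,\dots,M\}^2$. These are not transmitted. They satisfy

$$
H(\tilde x+\tilde u)\le\log M+1,\qquad H(\tilde x,\tilde u|j\tilde x+k\tilde u)\le\log\Big(\frac{M}{\|(j,k)\|}+1\Big). \tag{10}
$$

Apply Lemma 2 to the extended sequences, of length $N$. The side information is $Y_2$ on transmitted positions and is constant elsewhere. Let $\kappa'=\kappa+\varepsilon\log M$ and fix $\eta>0$. By (8)–(10), for small $\Delta$, large $M$ and then large $n$,

$$
\min\{h_1,h_2/2\}\ge n\big(\kappa'+\tfrac12\log\mu-\eta\big).
$$

Choose $L$ equal to the right side, up to rounding. Set $V=\Gamma x^N$ and $\Theta=(\Gamma,\Gamma u^N)$. Lemma 2 gives

$$
H(V|Y_2^n,\Theta)\ge2L-L-o(n).
$$

Since $V=\Gamma(x^N+u^N)-\Gamma u^N$, we also have

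$$
H(V|Y_1^n,\Theta)\le H(x^N+u^N|Y_1^n)\le n\big(\kappa'+\tfrac12\log v+\varepsilon+\eta\big).
$$

Apply Lemma 1 and let $\eta\to0$. ■

The case $\varepsilon=0$ is Theorem 1(ii).

### C. When $b\le1$

Let $r$ have exponent 2 and take $t=r$, so that $v\le b$. Fix $\varepsilon>0$. By (2), for large $P$ and positive constants $c,c'$ independent of $P$,

$$
q(j,k)\ge c\big(P(j-kr)^2+\|(j,k)\|^2\big)\ge2c\sqrt P\,|j-kr|\,\|(j,k)\|\ge c'\sqrt P\,\|(j,k)\|^{-\varepsilon}.
$$

Since $\sqrt{\det\Sigma_E}=O(\sqrt P)$, we get $q(j,k)\|(j,k)\|^{2\varepsilon}\ge\sqrt{\det\Sigma_E}$ outside a finite set of pairs that does not depend on $P$. On that finite set, $q$ is of order $P$. Hence $\mu=\sqrt{\det\Sigma_E}$ for large $P$, and

$$
C_s\ge\tfrac14\log(aP_h/b)-\varepsilon-o(1).
$$

This is the lower bound of Theorem 2 for $b\le1$.

### D. When $b>1$

Here we align at both receivers. The scheme does not use the eavesdropper's noise.

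*Theorem 4:* Let $\alpha$ be a real quadratic irrational with conjugate $\alpha'$ and primitive minimal polynomial $A\xi^2+B\xi+C\in\mathbf Z[\xi]$. Then

$$
C_s\ge\min\left\{\log|C|,\ \frac12\log\frac{P_h}{A^2(1+|\alpha'|)^2\,\big(b+(\alpha-r)^2P_2\big)}\right\}. \tag{11}
$$

*Proof:* Let $\mathcal O$ be the ring of integers of $\mathbf Q(\alpha)$. Write $\alpha\mathcal O=\mathfrak p\mathfrak q^{-1}$ with coprime integral ideals. Their norms are $|C|$ and $|A|$, and

$$
\mathcal O\cap\alpha\mathcal O=\mathfrak p,\qquad \mathcal O+\alpha\mathcal O=\mathfrak q^{-1}.
$$

The map $\xi\mapsto(\xi,\xi')$ embeds $\mathcal O$ as a plane lattice, of covolume $\nu$ say.

Put $\omega=|\alpha'|$. Take independent centered Gaussian vectors with covariances $\mathrm{diag}(P_1,\omega)/\Delta^2$ and $\mathrm{diag}(P_2,1)/\Delta^2$, and quantize them to $x,u\in\mathcal O$. Send the real numbers $X_1=\Delta x$ and $X_2=\Delta u$. Let $V=x\bmod\mathfrak p$ and $T=x+\alpha u\in\mathfrak q^{-1}$. Then $T$ determines $V$.

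With $\kappa=\log(2\pi e/(\nu\Delta^2))$, estimates (E1) and (E2) give, as $\Delta\to0$,

$$
\begin{aligned}
H(x|x+u)&\ge\kappa+\tfrac12\log\tfrac{P_h\omega}{1+\omega}-o(1),\\
H(x|V,x+u)&\le\kappa+\tfrac12\log\tfrac{P_h\omega}{1+\omega}-\log|C|+o(1),\\
H(T|Y_1)&\le\kappa+\log|A|+\tfrac12\log\big[(b+(\alpha-r)^2P_2)(\omega+\omega^2)\big]+o(1).
\end{aligned}\tag{12}
$$

The first line uses $H(x|x+u)=H(x)+H(u)-H(x+u)$. The second uses linear estimation of $x$ from $x+u$ in each coordinate. The third estimates $(T,T')$ by $(Y_1/\Delta,0)$.

Reduce modulo a prime ideal that does not divide $A$ and that keeps the finitely many values of $x$ distinct, and likewise those of $T$. Take $n$ independent copies. Let $\Gamma$ be a uniform matrix over the residue field whose output has $L=n(H(T|Y_1)+\eta)$ bits, up to rounding. Put $\Theta=(\Gamma,\Gamma x^n,\Gamma u^n)$. The two inputs are independent given $\Theta$.

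The receiver knows $\Gamma T^n$. By Slepian–Wolf decoding it recovers $T^n$, so $H(V^n|Y_1^n,\Theta)=o(n)$. Now give the eavesdropper $x^n+u^n$. Then $\Gamma u^n$ is redundant, and the ordinary leftover hash lemma yields

$$
\begin{aligned}
H(V^n|Y_2^n,\Theta)&\ge H(V^n,\Gamma x^n|x^n+u^n,\Gamma)-L\\
&\ge nH(V|x+u)+\min\{L,\,nH(x|V,x+u)\}-L-o(n).
\end{aligned}
$$

By Lemma 1,

$$
C_s\ge\min\{H(V|x+u),\ H(x|x+u)-H(T|Y_1)-\eta\}.
$$

Substitute (12) and let $\eta,\Delta\to0$. ■

*Lemma 3:* For almost every $r>0$ and all large $Q$, there is an $\alpha$ as in Theorem 4 such that, as $Q\to\infty$,

$$
C=(1+o(1))Q,\qquad|\alpha-r|\le Q^{-5/2+o(1)},\qquad|\alpha'|\to\infty.
$$

*Proof:* Almost every $r$ has exponent 2 and satisfies the following [17]: for each $\eta>0$ there is $c_\eta>0$ such that all nonzero integer triples obey

$$
|Ar^2+Br+C|\ge c_\eta\max(|A|,|B|,|C|)^{-2-\eta}. \tag{13}
$$

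Let $h=Q^{3/4}$ and give $\mathbf R^3$ the norm $\max\{|A|/h,\ |C|/h,\ h^2|Ar^2+Br+C|\}$. Its unit ball has volume $8/r$. A nonzero integer vector of norm $\lambda$ has entries $O(\lambda h)$, so (13) forces $\lambda\ge h^{-o(1)}$. By Minkowski's second theorem, $\mathbf Z^3$ has a basis of vectors of norm at most $Q^{o(1)}$.

The coordinates of $(0,-Q/r,Q)$ in this basis are at most $Q^{O(1)}$. Round them to integers $m_1\ne0$, $m_2$, $m_3$. By inclusion–exclusion over the primes dividing $m_1$, changing $m_2$ by at most $Q^{o(1)}$ makes it coprime to $m_1$. The resulting triple is primitive, and

$$
|A|,\ |C-Q|\le Q^{3/4+o(1)},\qquad|Ar^2+Br+C|\le Q^{-3/2+o(1)}.
$$

Near $r$ the polynomial has derivative $-(1+o(1))Q/r$, so it has a real root $\alpha$ within $Q^{-5/2+o(1)}$ of $r$. If $\alpha$ were rational, its numerator would divide $C$ and its denominator would be $O(Q)$. This contradicts exponent 2 for large $Q$. So $\alpha$ is a quadratic irrational, and $|\alpha'|=|C/(A\alpha)|\to\infty$. ■

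Take $Q=(aP_h)^{1/4}$. Then $(\alpha-r)^2P_2\to0$ and $|A|(1+|\alpha'|)=(1+o(1))Q/r$. Both terms in (11) equal $\log Q+o(1)$. This is the lower bound of Theorem 2 for $b>1$.

## IV. The Converse

Consider any sequence of codes achieving a rate $R$. Subtracting the means of the inputs does not affect $I(W;Y_i^n)$. Neither does appending one channel use in which each sender spends its unused energy on independent noise. So we may assume that the $2\times n$ matrix $\mathbf X$ with rows $X_1^n$ and $tX_2^n$ satisfies $E[\mathbf X\mathbf X^T]=n\mathbf P$.

### A. Results on Gaussian Observations

For $0\prec\Sigma\preceq\mathbf P$ let

$$
O_\Sigma=(\Sigma^{-1}-\mathbf P^{-1})^{1/2}\mathbf X+\mathbf N,
$$

where $\mathbf N$ has independent standard Gaussian entries. The *reference law* is the one in which the columns of $\mathbf X$ are i.i.d. $\mathcal N(0,\mathbf P)$. Under it, each column has conditional covariance $\Sigma$ given $O_\Sigma$. By sufficiency, any columnwise linear Gaussian observation with this conditional covariance is equivalent to $O_\Sigma$.

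Let $\gamma_\Sigma$ be the reference law of $O_\Sigma$. For the actual code define

$$
\Phi(\Sigma)=\tfrac1nD(P_{O_\Sigma}\|\gamma_\Sigma),\qquad
\Psi(\Sigma)=\tfrac1nD(P_{O_\Sigma|W}\|\gamma_\Sigma|P_W),
$$

$$
J(\Sigma)=\Psi(\Sigma)-\Phi(\Sigma)=\tfrac1nI(W;O_\Sigma).
$$

Fano's inequality and secrecy give, as $n\to\infty$,

$$
R\le J(\Sigma_B)+o(1),\qquad J(\Sigma_E)=o(1). \tag{14}
$$

Since the second moments of the code match the reference,

$$
f(\Sigma):=\tfrac1nI(\mathbf X;O_\Sigma|W)=\tfrac12\log\frac{\det\mathbf P}{\det\Sigma}-\Psi(\Sigma). \tag{15}
$$

The same identity holds for $\Phi$ without the conditioning on $W$.

*Lemma 4:* On the domain $0\prec\Sigma\preceq\mathbf P$ the following hold.

(a) $\Phi$, $\Psi$, $J$ and $f$ are nonincreasing. If $\Sigma\preceq\Sigma'$, then $\Phi(\Sigma)-\Phi(\Sigma')\le\frac12\log(\det\Sigma'/\det\Sigma)$, and likewise for $\Psi$.

(b) (Supermodularity.) If $\Sigma\preceq\Sigma'$, $\Omega\succeq0$ and $\Sigma'+\Omega\preceq\mathbf P$, then

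$$
\Phi(\Sigma')-\Phi(\Sigma'+\Omega)\le\Phi(\Sigma)-\Phi(\Sigma+\Omega),
$$

and likewise for $\Psi$.

(c) There are continuous functions $\Phi_i,\Psi_i$, with $\Psi_2=\Phi_2$, such that

$$
\Phi(\mathrm{diag}(x,y))=\Phi_1(x)+\Phi_2(y),\qquad\Psi(\mathrm{diag}(x,y))=\Psi_1(x)+\Psi_2(y).
$$

(d) $f$ is a concave function of $\Sigma^{-1}$.

*Proof:* If $\Sigma\preceq\Sigma'$, then $O_{\Sigma'}$ is a degraded version of $O_\Sigma$. Data processing and (15) give (a).

For (b), write $\mathbf X$ under the reference law as a sum $\mathbf A+\mathbf B+\mathbf C+\mathbf D$ of independent Gaussian matrices with i.i.d. columns. Take their column covariances to be $\mathbf P-\Sigma'-\Omega$, $\Sigma'-\Sigma$, $\Omega$ and $\Sigma$. For the actual code, generate $(\mathbf A,\mathbf B,\mathbf C)$ from $\mathbf X$ with the same conditional law as in the reference.

Then $\mathbf A$, $(\mathbf A,\mathbf C)$, $(\mathbf A,\mathbf B)$ and $(\mathbf A,\mathbf B,\mathbf C)$ are linear Gaussian observations. Their reference conditional covariances are $\Sigma'+\Omega$, $\Sigma'$, $\Sigma+\Omega$ and $\Sigma$. The reference law of the triple is a product. By the chain rule, the right side of (b) minus the left side is therefore $\frac1nI(\mathbf B;\mathbf C|\mathbf A)\ge0$. For $\Psi$, condition on $W$.

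For diagonal $\Sigma$, the second row of $O_\Sigma$ is independent of $W$ and the first row. This gives (c), with continuity from (a).

For (d) we use the known fact that $I(U;S^{1/2}U+N)$, with $N$ standard Gaussian, is concave in the positive semidefinite matrix $S$ for any input law [18]. It extends from bounded inputs to inputs of finite second moment by truncation. Apply it given each value of $W$. ■

*Lemma 5:* Let $z>0$ and $\delta\ge0$. If $\Sigma\succ0$, $\Sigma\succeq zE_i$ and $\Sigma+\delta E_i\preceq\mathbf P$, then

$$
\Phi(\Sigma)-\Phi(\Sigma+\delta E_i)\le\Phi_i(z)-\Phi_i(z+\delta), \tag{16}
$$

and likewise for $\Psi$. For $i=1$ we also have

$$
J(\Sigma)\le\Psi_1(z)-\Phi_1(z). \tag{17}
$$

*Proof:* For $0<z'<z$ the matrix $\Sigma-z'E_i$ is positive definite. So $\Sigma$ dominates a positive diagonal matrix with $i$th entry $z'$. Compare with that matrix using Lemma 4(a)–(c), and let $z'\uparrow z$. ■

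### B. Using the Secrecy Constraint

Assume $(t-1)P_2\ge1$. From (3),

$$
\Sigma_V:=\mathbf P-\frac{ww^T}{P_1+tP_2}=c_0K_-+\bar yE_2,\qquad G+\mathrm{diag}(\bar x,\bar y)=\mathbf P-\frac{ww^T}{tP}.
$$

Since $1+P\le P_1+tP_2\le tP$,

$$
\Sigma_E\preceq\Sigma_V\preceq G+\mathrm{diag}(\bar x,\bar y)\preceq\mathbf P. \tag{18}
$$

Thus $\Sigma_V$ describes a noisier version of the eavesdropper's signal. For $0<y\le\bar y$ put

$$
F(y)=\Phi(c_0K_-+yE_2).
$$

The next lemma is the key step. It shows that information about the message and non-Gaussianity on the eavesdropper's side are both charged to the single helper term $\Phi_2$.

*Lemma 6:* For $0<z\le y\le\bar y$,

$$
J(c_0K_-+zE_2)+\Phi\big(G+\mathrm{diag}(\bar x,y)\big)\le J(\Sigma_E)+\Phi_1(\bar x)+\Phi_2(z)-[F(z)-F(y)].
$$

*Proof:* Apply (16) to $\Psi$, with $i=2$ and $\delta=\bar y-z$. Since $\Psi=J+\Phi$ and $J(\Sigma_V)\le J(\Sigma_E)$, this gives

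$$
J(c_0K_-+zE_2)+F(z)\le J(\Sigma_E)+F(\bar y)+\Phi_2(z)-\Phi_2(\bar y).
$$

By (18), $G+\mathrm{diag}(\bar x,y)\succeq c_0K_-+yE_2$. Lemma 4(b) with $\Omega=(\bar y-y)E_2$ gives

$$
\begin{aligned}
\Phi\big(G+\mathrm{diag}(\bar x,y)\big)&\le\Phi\big(G+\mathrm{diag}(\bar x,\bar y)\big)+F(y)-F(\bar y)\\
&\le\Phi_1(\bar x)+\Phi_2(\bar y)+F(y)-F(\bar y),
\end{aligned}
$$

where the last step uses $G\succeq0$. Add the two bounds. ■

### C. When $ab>1$ and $P$ Is Large

We prove the upper bound of Theorem 2. All $O(1/P)$ terms below are independent of $n$ and of the code.

First let $b\le1$ and take $t=r$, so that $\Sigma_B^{-1}=\mathbf P^{-1}+K_+/b$. Define $x_1$ and $z$ by

$$
\frac1{x_1}=\frac1b+\frac1{P_1},\qquad\frac1z=\frac1b+\frac1{\bar y}.
$$

Then $\Sigma_B\succeq x_1E_1$, because $(\Sigma_B^{-1})_{11}=1/x_1$. Also $\Sigma_B\succeq c_0K_-+zE_2$, because

$$
(c_0K_-+zE_2)^{-1}-\Sigma_B^{-1}=\frac{E_1}{tP_2}+\frac{K_+}{\bar y}-\frac{E_2}{t^2P_2}\succeq0.
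$$

The last inequality is Cauchy–Schwarz, as $tP_2+\bar y=t^2P_2$.

Put $m=(1,-t)^T$. Then

$$
G=\frac{P_h}{t}mm^T,\qquad\Sigma_E-G=\Big(1-\frac1t\Big)P_h\,mm^T+\frac{ww^T}{P(1+P)}. \tag{19}
$$

Since $(1,0)^T=(P_2m+w)/P$, the $(1,1)$ entry of $(\Sigma_E-G)^{-1}$ is $1+O(1/P)$. As $x_1\le1$, there is $x\le x_1$ with $x=x_1(1-O(1/P))$ and $G+xE_1\preceq\Sigma_E$. By (16) and Lemma 4(a),

$$
\begin{aligned}
\Phi(\Sigma_E)&\le\Phi(G+\bar xE_1)+\Phi_1(x)-\Phi_1(\bar x)\\
&\le\Phi\big(G+\mathrm{diag}(\bar x,z)\big)+\Phi_1(x_1)-\Phi_1(\bar x)+O(1/P).
\end{aligned}
$$

Lemma 6 with $y=z$ now gives

$$
J(\Sigma_B)\le J(\Sigma_E)+\Phi_1(x_1)+\Phi_2(z)-\Phi(\Sigma_E)+O(1/P).
$$

By (17) we also have $J(\Sigma_B)\le\Psi_1(x_1)-\Phi_1(x_1)$. The sum of these two bounds is

$$
2J(\Sigma_B)\le2J(\Sigma_E)+\Psi(\mathrm{diag}(x_1,z))-\Psi(\Sigma_E)+O(1/P). \tag{20}
$$

The inputs are independent given $W$, so

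$$
I(\mathbf X;Y_2^n|W)\le I(X_1^n;X_1^n+Z_2^n|W)+I(X_2^n;X_2^n+Z_2^n).
$$

The right side is $nf(\mathrm{diag}(\frac{P_1}{1+P_1},\frac{r^2P_2}{1+P_2}))$. This diagonal matrix dominates $\mathrm{diag}(x_1,z)$ for large $P$, so $f(\Sigma_E)\le f(\mathrm{diag}(x_1,z))$. By (14), (15) and (20),

$$
R\le\frac14\log\frac{\det\Sigma_E}{x_1z}+O(1/P)=\frac14\log\frac{aP_h}{b}+O(1/P).
$$

If $b>1$, raise the eavesdropper's noise variance to $b$, which cannot reduce $C_s$. Dividing all signals by $\sqrt b$ gives model (1) with the same $r$, unit noises and powers $P_i/b$. The bound just proved becomes $\frac14\log(r^2P_h/b)+O(1/P)$, and $r^2/b=a$. This completes the proof of Theorem 2. ■

### D. When (5) Holds

We prove Theorem 1(i), with $t$ as in Section II-C. Concavity will remove the $O(1/P)$ loss, at the price of two error terms. We then show that the slack in Lemmas 5 and 6 covers them.

Put $z=2v$, $c_1=c_0+2z$ and $c=c_1+v/2$. Define

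$$
\Sigma'=cK_-+\tfrac v4K_+,\qquad\Sigma_i(\lambda)=\lambda K_-+zE_i,
$$

$$
g_1=\Phi_1(z)-\Phi_1(2z),\qquad g_2=F(z)-F(2z).
$$

By (5), $\Sigma'\preceq\Sigma_B$. Conditions (5) and (18) also put every argument of $\Phi$ and $\Psi$ below in the domain of Lemma 4.

*1) Concavity.* We have $\Sigma_i(c)^{-1}=K_+/z+E_{3-i}/c$. Since $c\ge v/2$,

$$
\frac{\Sigma_1(c)^{-1}+\Sigma_2(c)^{-1}}2=\Big(\frac1z+\frac1{4c}\Big)K_++\frac{K_-}{4c}\preceq\frac{K_+}v+\frac{K_-}{4c}=\Sigma'^{-1}.
$$

Lemma 4(a),(d) give $2f(\Sigma')\ge f(\Sigma_1(c))+f(\Sigma_2(c))$. Now $\det\Sigma'=cv$ and $\det\Sigma_i(c)=cz$. So (15) yields

$$
2J(\Sigma_B)\le2J(\Sigma')\le\log\frac zv+J(\Sigma_1(c))+J(\Sigma_2(c))+e_1+e_2, \tag{21}
$$

where $e_i=\Phi(\Sigma_i(c))-\Phi(\Sigma')$.

*2) The error terms.* We claim that

$$
e_1+e_2\le g_1+g_2. \tag{22}
$$

First,

$$
\Sigma_1(c+v/2)-\Sigma'=\frac v4\begin{pmatrix}9&-3\\-3&1\end{pmatrix}\succeq0,
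$$

and symmetrically for $i=2$. Use this, then Lemma 4(b) with $\Omega=\frac v2K_-$, and then $vK_-\preceq z\mathbf I$:

$$
\begin{aligned}
2e_i&\le2\big[\Phi(\Sigma_i(c))-\Phi(\Sigma_i(c+v/2))\big]\\
&\le\Phi(\Sigma_i(c_1))-\Phi(\Sigma_i(c_1+v))\\
&\le\Phi(\Sigma_i(c_1))-\Phi(\Sigma_i(c_1)+z\mathbf I).
\end{aligned}
$$

Split the last difference by adding first $zE_i$ and then $zE_{3-i}$. The first step starts at a matrix dominating $c_0K_-+zE_i$. The second starts at

$$
c_1K_-+2zE_i\succeq c_0K_-+zE_{3-i},
$$

where we used $2K_-+2E_i-E_{3-i}\succeq0$. In either order, the step in direction $E_1$ lowers $\Phi$ by at most $g_1$, by (16). The step in direction $E_2$ lowers it by at most $g_2$, by Lemma 4(b). Thus $2e_i\le g_1+g_2$ for each $i$, which proves (22).

*3) The main terms.* By (17),

$$
J(\Sigma_1(c))\le\Psi_1(z)-\Phi_1(z).
$$

Since $G+2z\mathbf I\preceq\Sigma_E$ and $2z\le\bar x$, inequality (16) gives

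$$
\Phi(\Sigma_E)\le\Phi\big(G+\mathrm{diag}(\bar x,2z)\big)+\Phi_1(2z)-\Phi_1(\bar x).
$$

Combine this with Lemma 6 for $y=2z$, using $\Sigma_2(c)\succeq c_0K_-+zE_2$:

$$
J(\Sigma_2(c))\le J(\Sigma_E)+\Phi_1(2z)+\Phi_2(z)-g_2-\Phi(\Sigma_E).
$$

Adding the two bounds, and applying Lemma 4(a) to $z\mathbf I\preceq\Sigma_E$, we get

$$
\begin{aligned}
J(\Sigma_1(c))+J(\Sigma_2(c))+g_1+g_2&\le2J(\Sigma_E)+\Psi(z\mathbf I)-\Psi(\Sigma_E)\\
&\le2J(\Sigma_E)+\frac12\log\frac{\det\Sigma_E}{z^2}.
\end{aligned}\tag{23}
$$

Together, (21)–(23) give

$$
J(\Sigma_B)\le J(\Sigma_E)+\frac14\log\frac{\det\Sigma_E}{v^2}.
$$

By (14), $R\le R^*$.

*4) Large powers.* Let $ab>1$ and $P\to\infty$. Then $t\to r>1$, $v\to b$ and $c_B\sim r^2P_1P_2/(P_1+r^2P_2)$. So $(t-1)P_2$, $\bar x$, $\bar y$ and $c_B-c_0$ grow linearly in $P$. The same is true of both eigenvalues of $\mathbf P-c_0K_-=\bar yE_2+ww^T/(P_1+tP_2)$. This gives the first four conditions in (5).

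By (19), the smaller eigenvalue of $\Sigma_E-G$ tends to $r^2/(1+r^2)$. This exceeds $4b$ exactly when $b+1/a<1/4$, which gives the last condition. The proof of Theorem 1 is complete. ■

## V. Conclusion

We have found the secrecy capacity of the Gaussian wire-tap channel with a helper on an open set of finite parameters, and up to a vanishing term for almost all gains with $ab>1$. The structured codes that were known to beat Gaussian signaling can thus be refined to optimal ones.

The converse depends on the ordering (18), which needs $ab>1$ and positive gains. It does not cover $ab<1$ or the model of [3] with a negative sign, and the exact capacity at finite power remains undetermined here outside (5) and (6).
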